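# Supercritical and Subcritical Onset of Oscillations for a 2-D PDE-ODE Model of Diffusion-Sensing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the nonlinear onset of intracellular oscillations in a PDE-ODE model of cells that communicate through a diffusing signal in a bounded planar domain. Iyaniwura and Ward located the Hopf bifurcations of this model by formal asymptotics for small cells. Their simulations suggested that the bifurcations are supercritical for Sel'kov kinetics, and they left the weakly nonlinear theory open. We derive the cubic amplitude equation for arbitrary kinetics, without assuming small cells or large diffusivity. For a range of Sel'kov parameters that contains their baseline values, we prove that every Hopf bifurcation of a symmetric mode is supercritical, whatever the diffusivity, permeabilities and cell radius. This covers all modes of a ring of identical cells. Without symmetry the conclusion is false. With the same kinetics, every arrangement of two or more cells has a subcritical onset for suitable permeabilities and reaction time. For large diffusivity, a stable oscillation can coexist with a linearly stable steady-state. Subcritical onset also occurs for three identical cells in a ring and center cell pattern.

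## 1 Introduction

Yeast cells and social amoebae can be quiescent in isolation and yet oscillate together once they share enough of a secreted signal (cf. [2], [5]). The transition can be soft, with an amplitude that grows continuously from zero, or hard, with a jump in amplitude. A linear stability analysis locates the transition but does not decide between these cases.

Gou and Ward [4], building on the 3-D model of [12], introduced a 2-D cell-bulk model for this phenomenon at finite diffusivity. Iyaniwura and Ward [7] extended their small-cell asymptotics to heterogeneous cells. They obtained a globally coupled eigenvalue problem (GCEP) whose imaginary roots predict the onset of oscillations. In §6 of [7] they noted that the computed oscillations appear to be supercritical for Sel'kov kinetics, and posed a weakly nonlinear theory as an open problem.

Later work has produced memory-dependent reductions and linear thresholds in $\mathbb R^2$ and $\mathbb R^3$ (cf. [16], [17]). Periodic branches have been computed numerically in the well-mixed limit (cf. [4], [8]). In one dimension, there are formal amplitude equations for two compartments (cf. [3], [13]) and rigorous Hopf theorems for scalar boundary kinetics (cf. [14], [15]). We know of no result that decides the direction of bifurcation for the 2-D model at finite diffusivity.

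The goal of this paper is to supply such results for the full PDE-ODE system. Let $\Omega\subset\mathbb R^2$ be a smooth bounded domain containing $m$ disjoint closed disks $\Omega_j$ of radius $\varepsilon$, and let $\Omega_\varepsilon=\Omega\setminus\bigcup_j\Omega_j$. The bulk signal $U$ and the intracellular species $u_j\in\mathbb R^n$ satisfy

$$
\begin{aligned}
&\tau U_t=D\Delta U-U\ \text{ in }\Omega_\varepsilon,\qquad \partial_nU=0\ \text{ on }\partial\Omega,\qquad \varepsilon D\,\partial_nU=d_{1j}U-d_{2j}u_j^1\ \text{ on }\partial\Omega_j,\\
&\dot u_j=F_j(u_j)+\frac{2\pi}{\tau}\big(d_{1j}\langle U\rangle_j-d_{2j}u_j^1\big)e_1 .
\end{aligned}\tag{1.1}
$$

Here $\langle\cdot\rangle_j$ is the mean over $\partial\Omega_j$, the normal on $\partial\Omega_j$ points into the bulk, and $F_j$ is smooth. The diffusivity $D$, the reaction-time parameter $\tau$, and the influx and efflux permeabilities $d_{1j}$ and $d_{2j}$ are positive. For Sel'kov kinetics, $u_j=(v_j,w_j)$ and

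$$
F_j=\big(r_j-v_j,\ \zeta(\mu-r_j)\big),\qquad r_j=(\alpha_j+v_j^2)w_j .\tag{1.2}
$$

The baseline values of [7], and the combination of them that matters below, are

$$
\alpha=0.9,\qquad \mu=2,\qquad \zeta=0.15,\qquad \Theta\equiv\zeta\alpha^{3/2}/\mu\approx0.064 .\tag{1.3}
$$

In §2 we eliminate the bulk field exactly and obtain the cubic amplitude equation (Proposition 1). The reduction method is standard (cf. [6], [10]), and its transfer-function form goes back to [11].

In §3 we prove that symmetric modes bifurcate supercritically whenever $\Theta\ge1/16$ (Proposition 2). The proof uses only sign properties of the bulk response, so it needs no information about Green's functions. Some restriction on $\Theta$ is necessary (Proposition 3).

In §4 we show that the baseline kinetics also produce hard transitions. We obtain subcritical onset for every cell arrangement (Proposition 4), bistability (Proposition 5), and subcritical onset for identical cells (Proposition 6). The constructions use a collision of two eigenvalues, as in the non-semisimple 1:1 resonance of [18] and the coupled oscillators of [1]. The new point is that the permeabilities and the geometry in (1.1) can produce such a collision at the first instability, with the required sign. In §5 we describe what remains open.

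## 2 Weakly nonlinear analysis of the coupled model

### 2.1 Elimination of the bulk field

Let $D_1=\operatorname{diag}(d_{1j})$, $D_2=\operatorname{diag}(d_{2j})$, $P=D_2D_1^{-1}$ and $e=(1,\dots,1)^\top$. The weak form of the bulk equation is

$$
\tau\!\int U_tV+\mathfrak a(U,V)=2\pi\sum_jd_{2j}u_j^1\langle V\rangle_j,\qquad
\mathfrak a(U,V)\equiv\int(D\nabla U\cdot\nabla V+UV)+2\pi\sum_jd_{1j}\langle UV\rangle_j .
$$

Let $\Phi_l$, $l\ge1$, be $L^2$-orthonormal eigenfunctions of $\mathfrak a$, with eigenvalues $\tau\sigma_l\ge1$. Let $f_l\in\mathbb R^m$ have components $\langle\Phi_l\rangle_j$. Boundary means are bounded on $H^1$, so $\sum|f_l|^2/\sigma_l<\infty$.

If $u^1=e^{\lambda t}x$, the bulk response has boundary means $e^{\lambda t}H(\lambda)D_2x$, and the net loss from the cells is $e^{\lambda t}Y(\lambda)x$, where

$$
H(\lambda)=\frac{2\pi}{\tau}\sum_l\frac{f_lf_l^\top}{\lambda+\sigma_l},\qquad
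Y(\lambda)=\frac{2\pi}{\tau}\big(I-D_1H(\lambda)\big)D_2 .\tag{2.1}
$$

**Lemma 1.** *The entries of $H(0)$ are positive. The matrix $PY(0)$ is symmetric and positive semidefinite, with negative off-diagonal entries. Moreover,*

$$
PY(\lambda)=PY(0)+\sum_l\frac{\lambda}{\lambda+\sigma_l}\,\mathcal W_l ,\tag{2.2}
$$

*where the $\mathcal W_l$ are real, symmetric and positive semidefinite.*

*Proof.* A column of $H(0)$ lists the boundary means of a steady field with a positive source on one cell. These are positive by the maximum principle, which also gives the off-diagonal signs. Minimizing a quadratic functional shows that, for real $x$,

$$
\tau\,x^\top PY(0)x=\min_U\Big\{\int\big(D|\nabla U|^2+U^2\big)+2\pi\sum_jd_{1j}\big\langle(U-P_jx_j)^2\big\rangle_j\Big\}\ge0 .
$$

Finally, (2.1) gives (2.2) with $\mathcal W_l=(2\pi/\tau)^2\sigma_l^{-1}D_2f_lf_l^\top D_2$. ∎

### 2.2 The amplitude equation

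Fix a steady-state. Let $J_j$ be the Jacobian of $F_j$ there, and let $\mathcal B$ and $\mathcal C$ be the second and third derivatives of $(F_1,\dots,F_m)$. Define the $nm\times nm$ matrix $\mathcal T$ by

$$
(\mathcal T(\lambda)\phi)_j=(\lambda-J_j)\phi_j+(Y(\lambda)\phi^1)_j\,e_1 .
$$

The linearization $\mathcal L$ of (1.1) is sectorial, with compact resolvent, on the Hilbert space $H^1(\Omega_\varepsilon)^*\times\mathbb R^{nm}$. Its domain $H^1(\Omega_\varepsilon)\times\mathbb R^{nm}$ does not depend on $D$, $\tau$ or the permeabilities. For $\operatorname{Re}\lambda>-1/\tau$, the matrix $\mathcal T(\lambda)$ is the Schur complement of the bulk block in $\lambda-\mathcal L$. Hence the eigenvalues in this half-plane are the zeros of $\det\mathcal T$, with multiplicity, and

$$
\text{the cell component of }(\lambda-\mathcal L)^{-1}(0,f)\text{ is }\mathcal T(\lambda)^{-1}f .\tag{2.3}
$$

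We use the center manifold and normal form theorems of [6, Chs. 2–3], which apply to such operators with a smooth nonlinearity. They give a local invariant manifold, as smooth as required in the state and the parameters, that contains every solution remaining small for all time. It is locally attracting if there is no spectrum in $\operatorname{Re}\lambda>0$. Non-resonant terms can be removed from the flow on it to any finite order.

**Proposition 1.** *Suppose that $\pm i\omega$, with $\omega>0$, are the only imaginary eigenvalues, and that they are semisimple. Let $\mathcal R$ be the residue of $\mathcal T^{-1}$ at $i\omega$. The center manifold has a coordinate $\phi\in\ker\mathcal T(i\omega)$ such that $u=u_e+\phi+\bar\phi+O(|\phi|^2)$ and*

$$
\dot\phi=i\omega\phi+\mathcal Rf(\phi)+O(|\phi|^4),\qquad
f(\phi)=\mathcal B(\phi,\phi_0)+\mathcal B(\bar\phi,\phi_2)+\tfrac12\mathcal C(\phi,\phi,\bar\phi),\tag{2.4}
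$$

*where $\phi_0=\mathcal T(0)^{-1}\mathcal B(\phi,\bar\phi)$ and $\phi_2=\frac12\mathcal T(2i\omega)^{-1}\mathcal B(\phi,\phi)$.*

*Proof.* Let $X(\phi)$ be the eigenfunction with cell component $\phi$, and let $\mathcal N(\phi)$ be the cubic term of the normal form. Let $X_0$, $X_2$ and $X_3$ be the terms of type $\phi\bar\phi$, $\phi\phi$ and $\phi\phi\bar\phi$ in the expansion of the manifold. The nonlinearity has no bulk component, so invariance requires

$$
-\mathcal LX_0=(0,\mathcal B(\phi,\bar\phi)),\quad(2i\omega-\mathcal L)X_2=(0,\tfrac12\mathcal B(\phi,\phi)),\quad(i\omega-\mathcal L)X_3+X(\mathcal N)=(0,f).
$$

By (2.3), $X_0$ and $X_2$ have cell components $\phi_0$ and $\phi_2$. Apply to the third equation the spectral projection at $i\omega$, which is the residue of the resolvent. Then (2.3) gives $\mathcal N=\mathcal Rf$. ∎

For a simple eigenvalue $\lambda$ near $i\omega$, the truncated equation is $\dot A=\lambda A+\ell|A|^2A$, and the periodic orbit has $|A|^2\sim-\operatorname{Re}\lambda/\operatorname{Re}\ell$. The bifurcation is *supercritical* if $\operatorname{Re}\ell<0$ and *subcritical* if $\operatorname{Re}\ell>0$. We call it *primary* if a simple pair crosses transversally while all other eigenvalues have negative real part.

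The GCEP of [7] results from replacing $Y$ in $\det\mathcal T=0$ by the formal approximation $(2\pi\nu D/\tau)(I+2\pi\nu\mathcal G_\lambda+\nu DD_1^{-1})^{-1}P$. Here $\nu=-1/\log\varepsilon$ and $\mathcal G_\lambda$ is the reduced-wave Green's matrix. None of our proofs uses this approximation.

## 3 Symmetric modes with Sel'kov kinetics

### 3.1 The steady-state and the linearized problem

At a steady-state of (1.1) with (1.2), $r_j=\mu$ and $(I+Y(0))v_e=\mu e$. By Lemma 1, $\mathcal S_0=P(I+Y(0))$ is positive definite with negative off-diagonal entries. Its inverse is therefore entrywise nonnegative, so the steady-state is unique and positive. For real $x$,

$$
x^\top\mathcal S_0x-\sum_jP_j\frac{\mu}{v_{ej}}x_j^2=-\sum_{i<j}(\mathcal S_0)_{ij}v_{ei}v_{ej}\Big(\frac{x_i}{v_{ei}}-\frac{x_j}{v_{ej}}\Big)^2\ge0 .\tag{3.1}
$$

Set $a_j=\alpha_j+v_{ej}^2$, $b_j=2\mu v_{ej}/a_j$, $\kappa_j=\zeta a_j$ and $\eta_j(\lambda)=\lambda/(\lambda+\kappa_j)$. The nonlinear part of $F_j$ is $R_j\,(1,-\zeta)$, where $R_j$ is the nonlinear part of $r_j$. For a forcing of this form, eliminating $\tilde w$ from $\mathcal T(\lambda)(\tilde v,\tilde w)=R\,(1,-\zeta)$ gives

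$$
S(\lambda)\tilde v=(\eta_jR_j)_j,\qquad\tilde w_j=-\zeta\,\frac{b_j\tilde v_j+R_j}{\lambda+\kappa_j},\qquad S\equiv(\lambda+1)I+Y-\operatorname{diag}(b_j\eta_j).\tag{3.2}
$$

Suppose that $\pm i\omega$ are the only imaginary eigenvalues. Let $E=\ker S(i\omega)$, and let $\mathcal J$ be the set of cells at which some vector of $E$ is nonzero. We call the critical mode **symmetric** if:

- $E$ is spanned by real vectors, and each $Y(\lambda)$ acts on $E$ as a scalar;
- the cells in $\mathcal J$ have the same $\alpha$ and the same $v_e$.

One example is the in-phase mode $E=\operatorname{span}(e)$ of any colony whose symmetries permute the cells transitively. Another is any Fourier mode of $N$ identical, equally spaced cells on a concentric ring in a disk. There $Y$ is symmetric and circulant, and $E$ is spanned by $(\cos(2\pi jk/N))_j$ and $(\sin(2\pi jk/N))_j$. For $k\ne0$ the mode remains symmetric when a center cell with arbitrary $\alpha$ and permeabilities is added. These are the anti-phase modes of §4 of [7].

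For a symmetric mode we drop the subscript on $\mathcal J$ and define

$$
\chi=\frac{\mu}{v_e},\quad T=\frac{2v_e^2}{a},\quad\xi=T-1,\quad s=\frac\omega\kappa,\quad M=\frac{T}{1+s^2},\quad\varrho=Ms^2,\quad M_*=\frac\kappa\chi .
$$

Then $T=M+\varrho<2$ and $b=T\chi$. Since $v_e^2/\alpha=(1+\xi)/(1-\xi)$, we also have

$$
M_*=\frac{2\Theta\sqrt{1+\xi}}{(1-\xi)^{3/2}} .\tag{3.3}
$$

Write $\hat\lambda=\lambda/\kappa$ and $t_l=\kappa/\sigma_l$. By (2.2) and (3.1), $S(\lambda)$ acts on $E$ as $\chi(\Psi-T\eta)$, where $\eta=\hat\lambda/(1+\hat\lambda)$ and

$$
\Psi(\hat\lambda)=\Psi_0+M_*\hat\lambda+\sum_l\nu_l\frac{\hat\lambda t_l}{1+\hat\lambda t_l},\qquad\Psi_0\ge1,\quad\nu_l\ge0 .\tag{3.4}
$$

**Lemma 2.** *For a symmetric mode, $M_*\le M\le\xi$ and $\varrho\ge1$. Moreover,*

$$
\Psi-T\eta=\frac{M(\hat\lambda^2+s^2)}{1+\hat\lambda}\,g(\hat\lambda),\qquad|g(is)-1|\le\sqrt{T/M}\,\Big(1-\frac1\varrho\Big),\tag{3.5}
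$$

*where $g$ has no zero in $\operatorname{Re}\hat\lambda\ge0$.*

*Proof.* Put $t_0=0$, $\theta_0=M_*/M$, and $\theta_l=\nu_lt_l/[M(1+s^2t_l^2)]$ for $l\ge1$. The imaginary and real parts of the eigenvalue condition $\Psi(is)=\varrho+iMs$ are

$$
\sum_{l\ge0}\theta_l=1,\qquad\sum_{l\ge0}\theta_lt_l=1-\frac{\Psi_0}{\varrho} .
$$

Hence $M\ge M_*$ and $\varrho\ge\Psi_0\ge1$, so that $M=T-\varrho\le\xi$. Subtracting the value at $is$ gives

$$
\Psi-T\eta=M(\hat\lambda-is)\sum_{l\ge0}\theta_l\Big[\frac{1-ist_l}{1+\hat\lambda t_l}-\frac{1-is}{1+\hat\lambda}\Big].
$$

This is the factorization in (3.5), with

$$
g(\hat\lambda)=\sum_{l\ge0}\theta_l\frac{1-t_l}{1+\hat\lambda t_l}.\tag{3.6}
$$

The bound follows from $1-g(is)=(1+is)\sum\theta_lt_l/(1+ist_l)$. Finally,

$$
(1+\hat\lambda)g=\frac{\Psi_0}{\varrho}+\sum\theta_l(1-t_l)^2\frac{\hat\lambda}{1+\hat\lambda t_l},
$$

which has positive real part when $\operatorname{Re}\hat\lambda\ge0$. ∎

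Let $(x,y)=\sum P_j\bar x_jy_j$, with norm $\|\cdot\|$, and let $\Pi$ be the orthogonal projection onto $E$. Since $PS$ is symmetric and $E$ is real, $E^\perp$ is invariant under $S(\lambda)$, and $S(i\omega)$ is invertible on it. By Lemma 2, $i\omega$ is semisimple.

### 3.2 The cubic term

On $\mathcal J$ write $v=v_e(1+x)$ and $w=w_e(1+y)$. Then

$$
R/\mu=\tfrac T2\,(x^2+2xy+x^2y).
$$

Products of vectors below are componentwise. By (3.2), the critical mode is $x=A\in E$ and $y=y_1A$, with $y_1=-M(1-is)$.

The mean and second-harmonic parts of $R/\mu$ are $T(1-2M)|A|^2$ and $\frac T2QA^2$, where $Q=1-2M+2iMs$. Using (3.2) at $\lambda=0$ and $\lambda=2i\omega$, we find on $\mathcal J$ that

$$
x_0=0,\quad y_0=-T(1-2M)|A|^2,\quad x_2=\frac{isTQ}{1+2is}\,\chi S(2i\omega)^{-1}A^2,\quad y_2=-\frac{Tx_2+\frac T2QA^2}{1+2is}.
$$

The resonant cubic part of $R/\mu$ vanishes off $\mathcal J$. On $\mathcal J$ it equals

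$$
\tfrac T2\big[2\bar Ax_2+2(Ay_0+\bar Ay_2+\bar y_1\bar Ax_2)+(2y_1+\bar y_1)|A|^2A\big].
$$

By (3.5), the residue of $S^{-1}\eta$ at $i\omega$ is $\kappa\Pi/(2\chi Mg(is))$. Proposition 1 therefore gives $\dot A=i\omega A+\mathcal N(A)+O(|A|^4)$, where

$$
\mathcal N(A)=\frac{\kappa T}{4Mg(is)}\,\Pi\Big[N_0|A|^2A+N_2\,\bar A\,\chi S(2i\omega)^{-1}A^2\Big],\tag{3.7}
$$

$$
N_0=-\frac{TQ}{1+2is}-2T(1-2M)-M(3-is),\qquad N_2=\frac{2isTQ\,\Gamma}{(1+2is)^2},\qquad\Gamma=1+\varrho-2M+is(2-3M).
$$

For a single cell, (3.5) at $\hat\lambda=2is$ reduces this to

$$
\ell=\frac{\kappa T}{4Mg(is)}\Big[N_0-\frac{(1+2is)N_2}{3\varrho\,g(2is)}\Big].\tag{3.8}
$$

### 3.3 Supercriticality

**Proposition 2.** *Suppose that the critical mode is symmetric and that $\Theta\ge1/16$ on $\mathcal J$. Then there is $c_1>0$ such that*

$$
\operatorname{Re}(A,\mathcal N(A))\le-c_1\|A\|^4\qquad\text{for all }A\in E .\tag{3.9}
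$$

*No restriction is placed on $\varepsilon$, $D$, $\tau$, the permeabilities or the number of cells.*

*Proof.* We must control the second harmonic, which can pass through every cell. By (2.2), $\operatorname{Im}(X,Y(2i\omega)X)\ge0$ for all $X\in\mathbb C^m$. Hence

$$
\operatorname{Im}(X,S(2i\omega)X)\ge2\omega\sum_jP_j\Big(1-\frac{b_j\kappa_j}{\kappa_j^2+4\omega^2}\Big)|X_j|^2 .\tag{3.10}
$$

Every coefficient in this sum is positive. To see this, put $v_{ej}=\sqrt\alpha\,y$, where $\alpha$ is the value on $\mathcal J$. Since $\kappa_j\ge\zeta v_{ej}^2$,

$$
b_j\kappa_j-\kappa_j^2\le\zeta\mu\sqrt\alpha\,(2y-\Theta y^4)\le3\zeta\mu\sqrt\alpha .
$$

On the other hand, $\kappa\chi=\zeta\mu a/v_e\ge2\zeta\mu\sqrt\alpha$, and $M_*/M\ge0.79$ by (A.1). Thus

$$
4\omega^2=4\kappa\chi\varrho M_*/M>6\zeta\mu\sqrt\alpha .
$$

Keeping only the terms with $j\in\mathcal J$ in (3.10) gives

$$
\operatorname{Im}(X,S(2i\omega)X)\ge\chi\gamma\|X_{\mathcal J}\|^2,\qquad\gamma=2s\Big(M_*-\frac{TM}{M+4\varrho}\Big)>0 .
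$$

Take $X=S(2i\omega)^{-1}A^2$. Since $A^2$ is supported in $\mathcal J$, the Cauchy–Schwarz inequality yields $\chi\|X_{\mathcal J}\|\le\|A^2\|/\gamma$. Also $(A,\bar AX)=(A^2,X)$ and $(A,|A|^2A)=\|A^2\|^2$. With $\vartheta=\arg g(is)$, (3.7) now gives

$$
\operatorname{Re}(A,\mathcal N(A))\le\frac{\kappa T\|A^2\|^2}{4M|g(is)|}\Big[\operatorname{Re}(N_0e^{-i\vartheta})+\frac{|N_2|}{\gamma}\Big].
$$

In Appendix A we show from Lemma 2 that the bracket is less than $-0.05$. This proves (3.9). ∎

Now vary the parameters while preserving the symmetry, and let $\lambda$ be the critical eigenvalue. By (3.9), small solutions on the center manifold satisfy

$$
-c_2\|A\|^4\le\tfrac{d}{dt}\|A\|^2-2\operatorname{Re}\lambda\,\|A\|^2\le-c_1\|A\|^4
$$

for some $c_2>0$. They all decay when $\operatorname{Re}\lambda\le0$. When $\operatorname{Re}\lambda>0$, the nonzero ones approach a region in which $\|A\|$ is comparable to $\sqrt{\operatorname{Re}\lambda}$.

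Every bifurcating branch is therefore supercritical, including rotating and standing waves on a ring. If $\dim E=1$ and the bifurcation is primary, the resulting periodic orbit of (1.1) is orbitally asymptotically stable.

### 3.4 Slow substrate kinetics

The next result shows that bulk memory alone can reverse the direction of bifurcation when $\Theta$ is small.

**Proposition 3.** *Let $m=1$ and $\mu^2>\alpha$. For every sufficiently small $\zeta$, there are $D$, $\tau$, $d_1$ and $d_2$ at which (1.1) has a subcritical primary Hopf bifurcation.*

*Proof.* By (B.1), as $D\to\infty$,

$$
Y(\lambda)\to\frac{2\pi d_2}{\tau}\,\frac{1+\tau\lambda}{1+\tau\lambda+2\pi d_1/|\Omega_\varepsilon|}.
$$

The parameters $\tau$, $d_1$ and $d_2$ realize every function $Y_0+Y_1\lambda/(\lambda+\sigma)$ with positive $Y_0$, $Y_1$ and $\sigma$. We first work with this limit.

For large $s$, set $\varrho=2s/(2s-1)$, $M=\varrho/s^2$, $T=M+\varrho$ and $M_*=M/2$. These values determine $v_e$, $\chi$ and $\zeta$ continuously. As $s\to\infty$, we have $\chi\to\mu/\sqrt\alpha>1$ and $\zeta\to0$. Choose $Y$ so that (3.4) has $\Psi_0=1$ and one term, with $t_1=1/s$ and $\nu_1=Ms$.

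Then $\Psi(is)=\varrho+iMs$, so $\pm i\omega$ are eigenvalues. By Lemma 2 they are the only ones in $\operatorname{Re}\lambda\ge0$. Here $\theta_0=\theta_1=1/2$, so as $s\to\infty$,

$$
g(is)\to\frac{3-i}{4},\qquad g(2is)\to\frac{3-i}{5},\qquad N_2\to1,\qquad N_0=O(1).
$$

By (3.8), the argument of $\ell$ tends to that of $-i/(3-i)^2=(6-8i)/100$. Hence $\operatorname{Re}\ell>0$.

The crossing is transversal, because $M\,\partial\hat\lambda/\partial\nu_1\to-(1+i)/(3-i)$, which has nonzero real part. The function $Y$ is bounded on $\operatorname{Re}\lambda\ge0$ uniformly in $D$, so the eigenvalues there are uniformly bounded. By (B.1) and Hurwitz's theorem, all these properties persist for large finite $D$ after a small adjustment of $\nu_1$. ∎

## 4 Hard transitions without symmetry

### 4.1 The limit of weak influx

In this section all cells have the same Sel'kov parameters. An isolated cell with efflux but no influx has $Y\equiv\chi-1$, where $\chi=1+2\pi d_2/\tau$. We assume:

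> **(Q)** The isolated cell is linearly stable for $\chi=1$ and unstable for some $\chi>1$.

Its Jacobian has determinant $\kappa\chi$ and trace $\chi(\xi-M_*)$. At a Hopf point $\varrho=1$, $g\equiv1$ and $M=M_*=\xi$. By (3.3) this means

$$
\Theta=\Theta_H(M)\equiv\frac{M(1-M)^{3/2}}{2\sqrt{1+M}} .\tag{4.1}
$$

On $(0,1)$, the function $\Theta_H$ increases up to the root $M_c=(\sqrt3-1)/2$ of $2M^2+2M=1$, and then decreases. So (Q) gives two Hopf points $1<\chi_-<\chi_+$, with $M_->M_c>M_+$.

Three coefficients describe either Hopf point. The first is the residue $k$ of $1/S$ at $i\omega$, and the second is the derivative $\lambda_\chi$ of the critical eigenvalue with respect to $\chi$. Since $\chi\,dT/d\chi=-T(2-T)$ and $\chi\,d\kappa/d\chi=-T\kappa$, we get

$$
k=\frac{1-i\sqrt M}{2},\qquad\lambda_\chi=\frac{2M^2+2M-1-iM^{3/2}}{2},\qquad Z\equiv\frac{\lambda_\chi}{k}=3M-1+i\sqrt M(2M-1).\tag{4.2}
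$$

The third is the cubic coefficient $c$. For $\varrho=1$ we have $2is\Gamma+3=(1+2is)(1+2is(1-2M))$, and (3.8) becomes

$$
c=\frac{\kappa T}{4M}\Big[-(1+2M-2M^2)+\frac{i}{3\sqrt M}(-2+7M-2M^2-8M^3)\Big].\tag{4.3}
$$

Thus $\operatorname{Re}c<0$: the isolated cell is always supercritical. Also, $\operatorname{Re}(ck)$ is a positive multiple of $-5+M+4M^2-8M^3$, and so is negative.

For the baseline values (1.3), $\Theta^2=0.004100625$ lies between $\Theta_H(0.58)^2<0.00395$ and $\Theta_H(0.57)^2>0.00411$. Hence $0.57<M_-<0.58$. Then $v_e^2<3.4<\mu^2$, so $\chi_->1$ and (Q) holds. At $\chi_-$, (4.2) and (4.3) give

$$
0<\arg Z<0.18,\qquad-0.52<\arg\lambda_\chi<-0.47,\qquad0<\arg(-c)<0.06 .\tag{4.4}
$$

Fix a Hopf point $\chi$, and call some of the cells *active*. For small $\delta>0$, give them the permeabilities

$$
d_{1j}=\frac{\delta p_j}{\chi-1},\qquad1+\frac{2\pi d_{2j}}{\tau}=\chi+\delta q_j,\qquad p_j>0,\quad q_j\in\mathbb R .
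$$

Give every other cell $d_{1j}=d_{2j}=\delta$. Let $H_0$ be the active block of $H$ at $D_1=0$, and let $h=H_0(0)e$. The linear part of the next lemma is analogous to the matrix perturbation theory of [17].

**Lemma 3.** *The center manifold at $\delta=0$ has one complex coordinate $A_j$ for each active cell. For small $\delta$ its flow is*

$$
\dot A=\big(i\omega+\delta K+O(\delta^2)\big)A+c|A|^2A+O(\delta|A|^3+|A|^4),\tag{4.5}
$$

$$
K=\lambda_\chi\operatorname{diag}(q_j-p_jh_j)+k\operatorname{diag}(p_j)\big(H_0(i\omega)-\operatorname{diag}(h_j)\big),\tag{4.6}
$$

*and all other eigenvalues have negative real part.*

*Suppose that one simple eigenvalue of $K$, with eigenvector $x$, has larger real part than all others. Then for small $\delta$, a common shift of the $q_j$ produces a primary Hopf bifurcation. As $\delta\to0$, its cubic coefficient tends to*

$$
\ell_K=c\,\frac{\sum_jx_j^2|x_j|^2/p_j}{\sum_jx_j^2/p_j}.\tag{4.7}
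$$

*Proof.* At $\delta=0$ the bulk does not act on the cells. The bulk and the inactive cells are stable, and the active cells are uncoupled planar systems at a Hopf point. This gives the spectrum and the cubic term. Quadratic terms are non-resonant and can be removed for all small $\delta$.

By (2.1), the active block of $Y$ is

$$
\operatorname{diag}(\chi-1+\delta q_j)-\delta\operatorname{diag}(p_j)H_0(\lambda)+O(\delta^2),
$$

and the inactive cells enter the active rows only at order $\delta^2$. To first order, cell $j$ therefore has the steady-state of an isolated cell with efflux parameter $\chi+\delta(q_j-p_jh_j)$. These isolated cells give the first term of (4.6).

The remainder of $Y$ is $-\delta\operatorname{diag}(p_j)(H_0(\lambda)-\operatorname{diag}(h_j))$. The left critical eigenvectors at $\delta=0$ have no bulk component. Projecting this remainder onto the critical eigenspace thus evaluates it at $i\omega$ and multiplies it by $-k$. This gives the second term.

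A common shift of the $q_j$ adds a real multiple of $\lambda_\chi I$ to $K$, and $\operatorname{Re}\lambda_\chi\ne0$. The implicit function theorem then gives a transversal crossing. Since $\operatorname{diag}(1/p_j)K$ is symmetric, the left eigenvector is $(x_j/p_j)_j$. Projecting the cubic term of (4.5) yields (4.7). ∎

The denominator in (4.7) vanishes when two eigenvalues collide non-semisimply. We exploit this as follows.

**Lemma 4.** *Let a continuous family $K(z)$, for complex $z$ near $z_*$, have eigenvalues $\Lambda$ and $\Lambda-W$. Suppose that $W(z)$ is analytic with a simple zero at $z_*$, and that any other eigenvalue has smaller real part. Suppose also that the coefficient (4.7) of $\Lambda$ satisfies $W\ell_K\to C\notin\mathbb R$ as $z\to z_*$. Then, for either sign, there are $z$ arbitrarily near $z_*$ at which $\Lambda$ is the simple leading eigenvalue and $\pm\operatorname{Re}\ell_K>0$.*

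*Proof.* Choose $z$ so that $W=t\sqrt{\pm C}$, with the principal root and small $t>0$. Then $\operatorname{Re}W>0$, and $t\ell_K\to\pm\sqrt{\pm C}$ as $t\to0$. ∎

Both conclusions of Lemma 4 persist under small perturbations of $K$.

### 4.2 An arbitrary arrangement of cells

**Proposition 4.** *Assume (Q), which holds for (1.3). Fix any domain, any arrangement of $m\ge2$ cells and any $D>0$. For every sufficiently small $\tau$, there are permeabilities at which (1.1) has a subcritical primary Hopf bifurcation. There are others at which it has a supercritical one.*

*Proof.* We have $\Theta_H(1/2)^2=1/192$ and $\Theta_H(1/3)^2=1/162$. Hence at least one of the two Hopf points has $M\notin\{1/3,1/2\}$. At that point, $\operatorname{Re}Z$ and $\operatorname{Im}Z$ are both nonzero.

Let cells 1 and 2 be active. The matrix $H_0(0)$ does not depend on $\tau$, and $H_0(i\omega)\to H_0(0)$ as $\tau\to0$. Take $(p_1,p_2)=(p,1/p)/H_0(0)_{12}$, and put $q_j'=q_j-p_jh_j$. Then as $\tau\to0$,

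$$
K\to k\begin{pmatrix}Zq_1'-p&p\\1/p&Zq_2'-1/p\end{pmatrix}.
$$

Since $\operatorname{Im}Z\ne0$, for each $z\ne0$ the equation

$$
Z(q_2'-q_1')+p-1/p=z-1/z
$$

determines $q_2'-q_1'\in\mathbb R$ and $p>0$, continuously in $z$. The limiting matrix then has the eigenvector $(1,z/p)$. Its eigenvalue exceeds the other one by $W=k(z+1/z)$, and

$$
\ell_K=c\,\frac{1+z^2|z|^2/p^2}{1+z^2}.
$$

At $z=i$ we have $p-1/p=-2\operatorname{Re}Z/\operatorname{Im}Z\ne0$, so $p\ne1$. As $z\to i$,

$$
W\ell_K\to-ick(1-p^{-2}),
$$

which is not real because $\operatorname{Re}(ck)<0$. Choose $z$ by Lemma 4, then $\tau$ small, and then $\delta$ small in Lemma 3. ∎

### 4.3 Stable oscillations around a stable steady-state

**Proposition 5.** *Let every cell have the kinetics (1.3). Fix any domain and any arrangement of $m\ge2$ cells. There is a nonempty open set of parameters $(D,\tau,d_{1j},d_{2j})$ for which the steady-state of (1.1) is linearly stable and (1.1) also has an orbitally asymptotically stable periodic solution.*

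*Proof.* We use $\chi_-$ and two active cells, with $(p_1,p_2)=(p,1/p)|\Omega_\varepsilon|/(2\pi)$. Let $\beta=1/(1+i\omega\tau)$ and $q_j'=q_j-p_jh_j$. By (B.1), as $D\to\infty$,

$$
K\to\lambda_\chi\operatorname{diag}(q_j')+k\begin{pmatrix}p(\beta-2)&p\beta\\\beta/p&(\beta-2)/p\end{pmatrix}.
$$

*Step 1: a stable linear part.* Let $\tilde k=k\beta$. We can arrange $K_{22}-K_{11}=-2i\tilde k$ with real $q_2'-q_1'$ provided that

$$
\operatorname{Im}\frac{2-\beta}{Z}=\frac{p}{1-p^2}\operatorname{Im}\frac{2i\beta}{Z}.
$$

As $\omega\tau$ increases from $0$ to $1/\sqrt2$, the angle $\arg(2-\beta)=\arctan2\omega\tau-\arctan\omega\tau$ increases from $0$ to more than $0.33$. By (4.4), the left side changes sign at some $\tau_*>0$. So for small $p$ there is a solution $\tau(p)\to\tau_*$, and

$$
K=\begin{pmatrix}\Lambda_1&p\tilde k\\\tilde k/p&\Lambda_1-2i\tilde k\end{pmatrix},\qquad\operatorname{Im}\tilde k<0 .
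$$

Choose the common shift of the $q_j'$ so that $\operatorname{Re}\Lambda_1=-\frac12\operatorname{Im}\tilde k>0$. The double eigenvalue $\Lambda_1-i\tilde k$ then has real part $\frac12\operatorname{Im}\tilde k<0$. Both $\Lambda_1$ and $\tilde k$ converge as $p\to0$.

*Step 2: a stable oscillation of the cubic system.* In $A'=KA+c|A|^2A$, put $A_1=\rho e^{i\varphi}$ and $A_2=p^{-1/3}ye^{i\varphi}$. The phase $\varphi$ decouples, leaving

$$
\rho'=\rho\,(\operatorname{Re}\Lambda_1+\rho^2\operatorname{Re}c)+O(p^{2/3}),\qquad p^{2/3}y'=\tilde k\rho+c|y|^2y+O(p^{2/3}).
$$

At $p=0$, the right sides have a zero with $\rho^2=-\operatorname{Re}\Lambda_1/\operatorname{Re}c$ and $y\ne0$. Their Jacobian there is block triangular. The $\rho$ block is $-2\operatorname{Re}\Lambda_1<0$. The $y$ block has trace $4|y|^2\operatorname{Re}c<0$ and determinant $3|c|^2|y|^4>0$.

The implicit function theorem gives an equilibrium for small $p$. One of its eigenvalues is near $-2\operatorname{Re}\Lambda_1$. The other two are asymptotic to $p^{-2/3}$ times those of the $y$ block, so it is a hyperbolic sink. Fix such a $p$, and then fix $D$ so large that both the sink and the stability of $K$ persist.

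*Step 3: the full system.* For small $\delta$, the steady-state is linearly stable by Lemma 3. After scaling $A$ by $\sqrt\delta$, (4.5) becomes

$$
\dot A=i\omega A+\delta(KA+c|A|^2A)+O(\delta^{3/2}),
$$

with the error measured in $C^1$ on compact sets. Let $G(\rho,y)$ be the vector field of Step 2. The return map to $\varphi=0$ is $\mathrm{id}+(2\pi\delta/\omega)G+O(\delta^{3/2})$ in $C^1$. It therefore has a hyperbolic attracting fixed point near the sink.

Since the center manifold is attracting, the corresponding periodic orbit of (1.1) is orbitally asymptotically stable. Both stability properties persist under small changes of the parameters. ∎

### 4.4 A ring and center cell pattern of identical cells

Propositions 4 and 5 use cells with different permeabilities. We now show that unequal positions are enough, in the three-cell pattern of §4.2 of [7].

**Proposition 6.** *Place three cells with the kinetics (1.3) at $(\pm r_0,0)$ and $(0,0)$ in the unit disk. There are $r_0$, $D$ and $\tau$ with the following property. For every sufficiently small $\varepsilon$, there are common permeabilities $d_1$ and $d_2$ at which an in-phase mode undergoes a subcritical primary Hopf bifurcation.*

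*Proof.* We use $\chi_-$ and make all three cells active, with equal $q_j$. Put $L=-\frac1{2\pi}\log(1-r_0^2)$ and $p_j=D/(2\pi L)$. Multiples of the identity affect neither (4.7) nor the ordering of the eigenvalues, so we omit them from $K$. By (B.2), as $\varepsilon\to0$,

$$
K\to L^{-1}\big[k\,\mathcal G_{i\omega}-(\lambda_\chi+k)\operatorname{diag}(\mathcal G_0e)\big],
$$

where $\mathcal G_0$ denotes $\mathcal G_\lambda$ at $\lambda=0$. Now let $r_0\to1$ with $\tau$ and $D/L$ fixed. By (B.3),

$$
K\to k\beta\,ee^\top-\lambda_\chi\operatorname{diag}(1,1,0),\qquad\beta\equiv\frac{D}{\pi L(1+i\omega\tau)}.
$$

Every $\beta$ in the open fourth quadrant is attained by some choice of $\tau$ and $D/L$.

The anti-phase vector $(1,-1,0)$ has eigenvalue $-\lambda_\chi$. The in-phase vector $(1,1,z)$ is an eigenvector when $\beta=Z/(1+z-2/z)$, with eigenvalue $k\beta(1+2/z)$. The other in-phase eigenvector is $(1,1,-2/z)$. Hence

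$$
W=k\beta\Big(z+\frac2z\Big),\qquad\ell_K=c\,\frac{2+z^2|z|^2}{2+z^2}.
$$

We check the hypotheses of Lemma 4 at $z_*=i\sqrt2$, using (4.4).

- The value $\beta=Z/(1+2\sqrt2\,i)$ lies in the open fourth quadrant.
- The double in-phase eigenvalue exceeds the anti-phase one by $\lambda_\chi(2-\sqrt2\,i)/3$. This number has argument in $(-1.14,0)$, and so has positive real part.
- As $z\to z_*$, $W\ell_K\to C=\frac{\sqrt2}{9}\,c\,\lambda_\chi(2\sqrt2+i)$. Since $0.33<\arg(2\sqrt2+i)<0.34$, we get $-0.19<\arg(-C)<-0.07$. Thus $C$ is not real.

Choose $z$ by Lemma 4 so that $\operatorname{Re}\ell_K>0$. Then take $r_0$ close to $1$, then $\varepsilon$ small, and finally $\delta$ small in Lemma 3. ∎

## 5 Discussion and Outlook

For the baseline Sel'kov kinetics, the supercritical onset observed in [7] is a theorem for symmetric modes and is false in general. In the ring and center cell pattern, anti-phase modes are always supercritical, while in-phase modes need not be. Proposition 5 also shows that a phase diagram based on linear stability can miss stable oscillations.

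The examples of §4 are existence results, obtained by successive limits at weak influx. They do not show that any particular bifurcation computed in [7] is subcritical. Proposition 1 gives a test for each such case, and it would be useful to learn how far the subcritical regions extend toward moderate influx.

We do not claim that the constant $1/16$ is sharp. Symmetric modes can bifurcate only for $\Theta<0.0791$ (see Appendix A). Propositions 2 and 3 leave the optimal threshold for supercriticality undetermined. It also remains to decide whether rotating or standing waves are selected on a ring.

## Appendix A: Estimates for the cubic term

Assume that $\Theta\ge1/16$. We prove that $\operatorname{Re}(N_0e^{-i\vartheta})+|N_2|/\gamma<-0.05$.

**Parameter ranges.** By (3.3) and Lemma 2,

$$
M_*=\Theta\xi/\Theta_H(\xi)\le M\le\xi ,
$$

so $\Theta\le\Theta_H(\xi)$. The maximum of $\Theta_H$ is less than $0.0791$, and $\Theta_H(0.6)=0.06<1/16$. Also $M_*\ge1/8$ by (3.3). Using $\varrho=1+\xi-M$, we obtain

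$$
\tfrac18\le\xi\le0.6,\qquad0.79\,\xi\le M_*\le M\le\xi,\qquad\varrho-1\le\min(0.21\,\xi,\ 0.27M).\tag{A.1}
$$

In addition, $M+4\varrho=4T-3M\ge4+\xi$, so $T/(M+4\varrho)\le0.35$. By (3.5), $|g(is)-1|\le0.2363\sqrt{\xi(1+\xi)}<1$. This also bounds $|\sin\vartheta|$, and $\cos\vartheta>0$.

**The coefficient $N_0$.** Its real and imaginary parts are

$$
-\operatorname{Re}N_0=2T-3M\xi+\frac{TM(1-3M)}{M+4\varrho},\qquad\operatorname{Im}N_0=\sqrt{M\varrho}\,\Big[1+\frac{2T(1-3M)}{M+4\varrho}\Big].
$$

Hence

$$
-\operatorname{Re}N_0\ge2+2\xi-3\xi^2-0.35\max(0,3\xi^2-\xi).
$$

The right side is concave in $\xi$. At $\xi=1/8$, $1/2$ and $0.6$ it exceeds $2.2$, $2.16$ and $1.95$, respectively.

If $M\ge1/3$, the bracket in $\operatorname{Im}N_0$ lies in $(0,1]$, and $\sqrt{M\varrho}\le T/2\le0.8$. If $M\le1/3$, then $|\operatorname{Im}N_0|\le1.07\sqrt M(1.7-2.1M)<0.64$. In both cases $|\operatorname{Im}N_0|\le0.8$.

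**The coefficient $N_2$.** We have $|N_2|=2sTM|Q||\Gamma|/(M+4\varrho)$. By (3.3) and $M\le\xi$,

$$
\gamma\ge\frac{2sT\,\mathfrak f(\xi)}{M+4\varrho},\qquad\mathfrak f(\xi)\equiv\frac{4+\xi}{8(1-\xi)\sqrt{1-\xi^2}}-\xi .
$$

Therefore $|N_2|/\gamma\le|Q|\cdot M|\Gamma|/\mathfrak f(\xi)$. We bound the three factors in turn.

First, $|Q|^2=1+4M\xi\le1+4\xi^2$, so $|Q|\le1+2\xi^2$.

Second, by (A.1),

$$
M^2|\Gamma|^2\le\mathfrak p(M)\equiv M^2(2-1.73M)^2+M(1+0.27M)(2-3M)^2 .
$$

Expanding gives $\mathfrak p=4M-6.92M^2-1.16M^3+5.4229M^4$, which is concave on $[0,1/2]$. Since $\mathfrak p(0.31)<0.591$ and $0<\mathfrak p'(0.31)<0.022$, we have $\mathfrak p<0.6$ there. On $[1/2,0.6]$, the two terms defining $\mathfrak p$ are at most $0.335$ and $0.175$. Thus $M|\Gamma|\le0.775$.

Third, $8\mathfrak f=4-3\xi+7\xi^2+7.5\xi^3+\cdots$, and all omitted coefficients are positive. The convex function $0.72-3\xi+0.44\xi^2+7.5\xi^3$ lies above its tangent at $\xi=0.35$, which is positive for $\xi\ge0$. It follows that $\mathfrak f\ge0.41(1+2\xi^2)$. The series also shows that $\mathfrak f$ increases on $[1/2,0.6]$, where $\mathfrak f\ge\mathfrak f(1/2)>0.79$ and $|Q|\le1.563$.

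**Conclusion.** The resulting bounds are:

| Range of $\xi$ | $-\operatorname{Re}N_0\ge$ | $\lvert\sin\vartheta\rvert\le$ | $\cos\vartheta\ge$ | $-\operatorname{Re}(N_0e^{-i\vartheta})\ge$ | $\lvert N_2\rvert/\gamma\le$ |
|---|---|---|---|---|---|
| $[1/8,\,1/2]$ | 2.16 | 0.205 | 0.978 | 1.948 | 1.891 |
| $[1/2,\,0.6]$ | 1.95 | 0.232 | 0.972 | 1.709 | 1.54 |

In each row, the last two entries differ by more than $0.05$. This is the required estimate.

## Appendix B: Limits of the bulk response

**Large diffusivity.** Column $j$ of $H(\lambda)$ lists the boundary means of the solution of

$$
\mathfrak a(U,V)+\tau\lambda\int UV=2\pi\langle V\rangle_j\qquad\text{for all }V\in H^1(\Omega_\varepsilon).
$$

For $\operatorname{Re}\lambda>-1/\tau$, taking $V=\bar U$ bounds $D\|\nabla U\|^2+\|U\|^2$ uniformly in $D\ge1$. So $U$ approaches a constant in $H^1$ as $D\to\infty$, and $V=1$ identifies this constant:

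$$
H(\lambda)\to\frac{2\pi\,ee^\top}{|\Omega_\varepsilon|(1+\tau\lambda)+2\pi\sum_jd_{1j}} .\tag{B.1}
$$

The argument allows $d_{1j}=0$. It is locally uniform for nearby complex values of $\lambda$, $\tau$ and $d_{1j}$, so derivatives converge as well.

**Small cells.** Let $\varphi_\lambda^2=(1+\tau\lambda)/D$ with $\operatorname{Re}\lambda=0$. Let $G_\lambda$ be the Green's function of $-\Delta+\varphi_\lambda^2$ in $\Omega$ with Neumann conditions. The matrix $\mathcal G_\lambda$ has off-diagonal entries $G_\lambda(x_i;x_j)$, where the $x_j$ are the cell centers. Its diagonal entries are the regular parts left after subtracting $-\frac1{2\pi}\log|x-x_j|$.

For $D_1=0$ and $U$ as above, consider $\mathcal E=DU/(2\pi)-G_\lambda(\cdot\,;x_j)$. It solves the homogeneous equation in $\Omega_\varepsilon$. The singular fluxes cancel, so its normal derivative on every cell boundary is $O(1)$ as $\varepsilon\to0$.

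Integration along rays in a fixed annulus about $x_i$ gives $\langle|\mathcal E|^2\rangle_i\le c_3|\log\varepsilon|\,\|\mathcal E\|_{H^1}^2$, with $c_3$ independent of $\varepsilon$. Since $\operatorname{Re}\varphi_\lambda^2>0$, the energy identity yields $\|\mathcal E\|_{H^1}=O(\varepsilon|\log\varepsilon|^{1/2})$. Hence $\langle\mathcal E\rangle_i=O(\varepsilon|\log\varepsilon|)$, and

$$
H_0(\lambda)=\frac{2\pi}{D}\Big[\frac{\log(1/\varepsilon)}{2\pi}I+\mathcal G_\lambda+o(1)\Big].\tag{B.2}
$$

**Cells near the boundary of the unit disk.** The zero-mean Neumann Green's function of the Laplacian is (cf. [9])

$$
G_N(x;x')=-\frac{\log|x-x'|}{2\pi}-\frac{\log(|x|^2|x'|^2+1-2x\cdot x')}{4\pi}+\frac{|x|^2+|x'|^2}{4\pi}-\frac{3}{8\pi}.
$$

Its $L^2$ norm in $x$ is bounded uniformly in $x'$. Expanding in Neumann eigenfunctions and using the Cauchy–Schwarz inequality gives

$$
\Big|G_\lambda(x;x')-\frac1{\pi\varphi_\lambda^2}-G_N(x;x')\Big|\le|\varphi_\lambda|^2\,\|G_N(\cdot\,;x)\|_{L^2}\|G_N(\cdot\,;x')\|_{L^2}.
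$$

For the pattern of §4.4, the regular parts of $G_N$ at the two ring cells are $L+O(1)$ as $r_0\to1$. All other entries stay bounded. With $\tau$ and $D/L$ fixed, we conclude that

$$
L^{-1}\mathcal G_\lambda\to\frac{D}{\pi L(1+\tau\lambda)}\,ee^\top+\operatorname{diag}(1,1,0).\tag{B.3}
$$

## References

[1] D. G. Aronson, G. B. Ermentrout, N. Kopell. Amplitude response of coupled oscillators. *Physica D* 41 (1990), 403–449.

[2] S. De Monte, F. d'Ovidio, S. Danø, P. G. Sørensen. Dynamical quorum sensing: population density encoded in cellular dynamics. *PNAS* 104 (2007), 18377–18381.

[3] J. Gou, Y. X. Li, W. Nagata, M. J. Ward. Synchronized oscillatory dynamics for a 1-D model of membrane kinetics coupled by linear bulk diffusion. *SIAM J. Appl. Dyn. Syst.* 14 (2015), 2096–2137.

[4] J. Gou, M. J. Ward. An asymptotic analysis of a 2-D model of dynamically active compartments coupled by bulk diffusion. *J. Nonlinear Sci.* 26 (2016), 979–1029.

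[5] T. Gregor, K. Fujimoto, N. Masaki, S. Sawai. The onset of collective behavior in social amoebae. *Science* 328 (2010), 1021–1025.

[6] M. Haragus, G. Iooss. *Local Bifurcations, Center Manifolds, and Normal Forms in Infinite-Dimensional Dynamical Systems.* Springer, 2011.

[7] S. A. Iyaniwura, M. J. Ward. Synchrony and oscillatory dynamics for a 2-D PDE-ODE model of diffusion-sensing with small signaling compartments. arXiv:2007.08765.

[8] S. A. Iyaniwura, M. J. Ward. Localized signaling compartments in 2-D coupled by a bulk diffusion field: quorum sensing and synchronous oscillations in the well-mixed limit. arXiv:2006.03775.

[9] T. Kolokolnikov, M. S. Titcombe, M. J. Ward. Optimizing the fundamental Neumann eigenvalue for the Laplacian in a domain with small traps. *European J. Appl. Math.* 16 (2005), 161–200.

[10] Yu. A. Kuznetsov. *Elements of Applied Bifurcation Theory*, 3rd ed. Springer, 2004.

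[11] A. I. Mees, L. O. Chua. The Hopf bifurcation theorem and its applications to nonlinear oscillations in circuits and systems. *IEEE Trans. Circuits Syst.* 26 (1979), 235–254.

[12] J. Müller, C. Kuttler, B. A. Hense, M. Rothballer, A. Hartmann. Cell–cell communication by quorum sensing and dimension-reduction. *J. Math. Biol.* 53 (2006), 672–702.

[13] F. Paquin-Lefebvre, W. Nagata, M. J. Ward. Weakly nonlinear theory for oscillatory dynamics in a one-dimensional PDE-ODE model of membrane dynamics coupled by a bulk diffusion field. arXiv:1912.04237.

[14] M. Pelz. Dynamical behavior of diffusively coupled scalar differential equations as Wentzell boundary conditions. arXiv:2608.08537.

[15] M. Pelz, A. Scheel. Oscillations in a scalar differential equation coupled to a diffusive field. arXiv:2604.01135.

[16] M. Pelz, M. J. Ward. Synchronized memory-dependent intracellular oscillations for a cell-bulk ODE-PDE model in $\mathbb R^2$. arXiv:2409.00623.

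[17] M. Pelz, M. J. Ward. Synchronized memory-dependent intracellular oscillations for a cell-bulk ODE-PDE model in $\mathbb R^3$. arXiv:2611.32077.

[18] S. A. van Gils, M. Krupa, W. F. Langford. Hopf bifurcation with non-semisimple 1:1 resonance. *Nonlinearity* 3 (1990), 825–850.
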